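# Hierarchical void transport and rigorous diffusion bounds for a distinguishable-particle lattice glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove upper and lower bounds on the particle diffusion coefficient $D$ of the distinguishable-particle lattice model (DPLM) of glass. They hold in every dimension $d\ge2$ and for every bounded interaction distribution, with no tree approximation and no fitted parameter. A single void can travel far by a hierarchy of jumps that keeps only logarithmically many particles displaced. The resulting activation energy is bounded on both sides by explicit functionals of the interaction distribution. It follows that $D=\phi_v^{1+o(1)}$ as the void density $\phi_v$ vanishes, at every temperature $T>0$. For uniformly distributed interactions, the low-temperature law is Arrhenius. Both results correct the glassy limit of configuration-tree theory. Other distributions give $\ln(1/D)\asymp T^{-\gamma}$ with any prescribed $1<\gamma<2$. For the bicomponent distribution used to model fragile glasses, the activation energy rises on cooling by an amount of the order of the entropy drop.

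## I. Introduction

Whether the activation energy of a supercooled liquid grows without limit on cooling is a central question about glass [1]. It has been answered rigorously mainly for kinetically constrained models [2]. For example, the dynamical transition of the Kob-Andersen lattice gas on a Bethe lattice disappears in finite dimensions [3], where bounds on self-diffusion are now known [4]. Much less is established when the slowdown comes from energetics. A recent advance is a super-Arrhenius bound for the triangular plaquette model [5].

The distinguishable-particle lattice model (DPLM) of Zhang and Lam [6] is a lattice gas with random interactions and no constraint other than exclusion. Lam [7] calculated its diffusion coefficient by approximating local configuration spaces as random trees. With two fitted parameters, that theory describes the available simulations well. It predicts that groups of one, two, three, ... voids become immobile in turn on cooling. For uniform interactions in two dimensions, its glassy limit is

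$$D\sim\phi_v^{\alpha},\qquad \alpha\sim T^{-3},\qquad \ln(1/D)\sim T^{-3}\ \text{ at fixed }\phi_v. \tag{1}$$

The theory was extended to the mean square displacement in Ref. [8], where activated escape of single voids is treated as negligible. Simulations have since shown facilitation in three dimensions and in a coarse-grained model [9]. They have also linked fragility to a drop of entropy, with the uniform distribution at the strong end of the range [10]. We know of no previous rigorous asymptotics for $D$ in this model.

In this paper, we bound $D$ for the DPLM itself. The main result is Eq. (22). The mechanism is that a long jump of a void can be built from a bounded number of shorter ones, at the price of parking a few particles away from their sites. Longer jumps offer more parking places to choose from, so they add less energy. The total barrier is a sum over scales, which can remain bounded as $T\to0$.

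The recursion is of the kind known from the East model [11] and reversible pebble games [12]. Our count of displaced particles adapts the inductive arguments of Refs. [11, 13]. We also use the standard martingale representation of $D$ [14], path comparison as in Refs. [3, 4], and multiscale percolation estimates. The new step is to adapt the hierarchy to the disorder and to control its statistical weight.

Section II defines the model. Section III gives two combinatorial properties of void motion. The lower and upper bounds on $D$ are proved in Secs. IV and V. Section VI treats limiting cases, and Sec. VII concludes. Two technical estimates are proved in the appendices.

## II. Model and equilibrium statistics

Consider $N$ distinguishable particles on a periodic lattice of $L^d$ sites, with $d\ge2$ and at most one particle per site. The void density is $\phi_v=1-N/L^d\le1/2$. We take $L$ to be a multiple of 6, and all bounds hold once $L$ is large enough at given $T$ and $\phi_v$. A configuration $s$ has energy

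$$E(s)=\sum_{\langle i,j\rangle'}V_{ijs_is_j}, \tag{2}$$

where the sum runs over occupied neighboring sites. The variables $V_{ijkl}=V_{jilk}$ are independent, with an arbitrary law $g$ on $[-1,1]$. Those appearing in Eq. (2) are called *realized*.

Let $\beta=1/T$. A particle hops to a neighboring void at rate $w=\tilde w e^{-\beta\Delta E/2}$, where $\tilde w=w_0e^{-\beta E_0}$. These rates obey detailed balance and lie between $w_\pm=\tilde we^{\pm4d\beta}$. Metropolis rates would serve equally well. We assume $\beta\ge1$, since higher temperatures reduce to $\beta=1$ by rescaling $V$.

Positive constants $c$ and $C$ may change from line to line. Unless stated otherwise, they depend only on $d$ and on a small number $\eta>0$ fixed in advance.

We use the equilibrium ensemble in which DPLM simulations are prepared [6, 7],

$$P(s,dV)\propto e^{-\beta E(s)}\prod g(dV_{ijkl}). \tag{3}$$

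Given $V$, this is the Gibbs distribution. Averages over Eq. (3) are written $\langle\cdot\rangle$. Define

$$e^{-\beta U}=\int e^{-\beta V}g(dV),\qquad \rho(V)=e^{-\beta(V-U)},\qquad \theta=1+\beta|U|\le2\beta .$$

Given $s$, the interactions are independent. Realized ones have law $p_{eq}=\rho g$, and unrealized ones have law $g$. The weight of $s$ is proportional to $e^{-\beta UN_b(s)}$, where $N_b$ counts bonds.

Exchanging any particle with any void changes $N_b$ by at most $2d$. The odds that a site is vacant are therefore within a factor $e^{2d\beta|U|}$ of the ratio of available voids to available particles. Hence, given the occupancy of any $o(L^d)$ other sites,

$$\phi_-\le P(\text{site is vacant})\le\phi_+,\qquad \phi_\pm=\phi_ve^{\pm(2d+2)\theta}. \tag{4}$$

Let $x_t$ be the unwrapped displacement along $e_1$ of a tagged particle $k_0$, and let $D=\lim_{t\to\infty}\langle x_t^2\rangle/2t$. For each $V$, the dynamics is a finite reversible Markov chain, so the drift has zero mean on each communicating class. There is thus a function $f$ for which $x_t+f(s_t)-f(s_0)$ is a martingale [14]. Call its increments $h(s,s')$. The martingale is uncorrelated with $f(s_0)$ and, being odd under time reversal, also with $f(s_t)$. Therefore

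$$2D=\Big\langle\sum_{s'}w(s,s')h(s,s')^2\Big\rangle,\qquad \langle x_t^2\rangle=2Dt+\langle[f(s_t)-f(s_0)]^2\rangle . \tag{5}$$

In particular $D\le\langle x_t^2\rangle/2t$ for every $t$. Letting $t\to0$ gives

$$D\le w_+\phi_+. \tag{6}$$

The bounds will involve $G(v)=g(V\le v)$ and $H(v)=p_{eq}(V>v)$. Their sum $\epsilon(v)=G(v)+H(v)$ is small when the energy $v$ separates realized from unrealized interactions. Since $\rho$ is decreasing, $\epsilon\le1$, with equality outside $[-1,1]$. We define

$$A(T)=\int\ln\frac1{G(v)+H(v)}\,dv \tag{7}$$

and

$$B(T)=\sup\,(v_2-v_1)\ln\frac1{G(v_2)+H(v_1)}. \tag{8}$$

The supremum is over $v_1\le v_2$ with $G(v_2)+H(v_1)\le T^{24d}$, and $B=0$ if there is no such pair.

Write $\epsilon(v)=\int_{V\le v}dg+\int_{V>v}\rho\,dg$. This shows that the minimum of $\epsilon$ is $\epsilon_0=\epsilon(U)=\int\min(1,\rho)\,dg$, and that $\epsilon(v)\le e^{\beta|v-U|}\epsilon_0$. Using also $\rho\ge e^{-2\beta}$, we obtain

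$$\epsilon_0\ge e^{-2\beta},\qquad \ln^2\epsilon_0\le\beta A. \tag{9}$$

## III. Displaced particles and long jumps of a void

Call a site a *defect* if its content differs from that in a reference configuration. Let $Q(z,R)$ be the cube of sites within distance $R$ of $z$ in the maximum norm, and put $R_n=(3^n-1)/2$. The first property is that a void cannot penetrate far without creating defects.

**(I)** *Suppose $Q(z,R_n)$ initially contains neither voids nor defects. Along any sequence of hops during which it contains at most $n$ defects, $z$ never becomes a defect.*

The case $n=0$ is trivial. For the induction step, put $R=R_{n-1}$. Split the cube into the core $Q(z,R)$ and a shell. The middle surface of the shell is at distance $2R+1$ from $z$, and any cube of radius $R$ centered on that surface lies in the shell.

We claim that whenever the shell has no defect, the core contains all its original particles. Suppose this fails at time $t$. The missing particle is then outside the shell. Let $t'$ be the last earlier time at which it was on the middle surface, at a site $z'$. Throughout $[t',t]$ its original site is a defect, so the shell has at most $n-1$ defects. Apply the induction hypothesis to $Q(z',R)$ and the reversed sequence of hops from $t$ to $t'$. It says that $z'$ is not a defect at $t'$, a contradiction.

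After any hop that alters the core, the void involved is in the core or in the shell. In either case the shell has a defect. The core thus never has more than $n-1$ defects, and the induction hypothesis applied to it proves (I).

The second property is a converse. A *jump* exchanges a void at $x$ with the content of a site $y$ of opposite parity, and restores everything else. Other voids are treated as passive tiles, and exchanging two voids is a null move.

We use Wilson's theorem [15]. On a 2-connected bipartite graph that is not a cycle, closed walks of one void generate exactly the even permutations of the tiles. After the void walks from $x$ to $y$ along a simple path of odd length, the permutation still needed is even. Every jump can therefore be made inside a rectangle of size at least $2\times3$ containing its ends. On a ladder it can be made in linear time.

**(II)** *Consider a ladder with rows $u_0,\dots,u_n$ and $u'_0,\dots,u'_n$, where $n$ is odd. A jump between $u_0$ and $u_n$ takes at most $200n$ moves along ladder edges.*

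To see this, move the void along the first row to $u_n$, then to $u_n'$, then back along the second row. When it is at $u_a'$, for $a=n-1,n-3,\dots,2$, permute the tiles on $u_{a-2},u_{a-1},u_a$ cyclically so that the one on $u_a$ goes to $u_{a-2}$. Each such permutation takes at most 360 moves, the number of reachable states of a $2\times3$ block. Finally, retrace the second row and return to $u_n$.

Each move along a ladder edge may itself be a shorter jump. This is the basis of the hierarchy.

## IV. Mobility of isolated voids

We now carry the tagged particle once around the torus by jumps from void to void. The lower bound on $D$ follows by comparing the states visited with equilibrium.

Remove $k_0$, and draw a *background* $(b,V)$ from the $(N-1)$-particle version of Eq. (3). Interactions involving $k_0$ have law $g$, and Eq. (4) still applies. Give dummy labels to the voids, so that every site is the home of one label.

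Fix a line $\Gamma$ of $L/3$ sites spaced by $3e_1$, and consider the planar sublattice $\Gamma+3\mathbb Ze_2$. Only a strip of width $O(\sqrt L)$ will be used. Here and in the appendices, distances are Euclidean and in sublattice units.

The *class* of a sublattice site is the largest $j$ such that $2^j$ divides its row number, counted from $\Gamma$. A label has the class of its home. The sites of $\Gamma$ and the label $k_0$ have infinite class.

Let $K$ be a large power of 2 with $K^\eta\ge32000$, and then choose $j_0$ large in terms of $K$ and $d$. Put $r_j=K^j$ and $n=4K+1$. A *level-$j$ jump* $(k;x,y)$ moves label $k$ from $y$ to a void at $x$, where $|x-y|\le r_j$ and $k,x,y$ all have class greater than $j$.

Level-$j_0$ jumps are made by fixed sequences of at most $C$ hops. A jump of level $j>j_0$ is made by (II), using level-$(j-1)$ jumps on a ladder with $u_0=x$, $u_n=y$ and $2n$ auxiliary sites of class $j$. Different levels use different classes, so the auxiliary sites hold their own labels when the jump starts.

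**Candidate ladders.** Write $r=r_{j-1}$ and $\Delta_j=32r_{\lfloor j/2\rfloor}$. The two semicircles with diameter $xy$ are called *routes*. Place $n+1$ equally spaced points on a route, starting at $x$ and ending at $y$. Choose the auxiliary sites of rung $a$ within $r/8$ of point $a$, with class $j$, the required parities, and first coordinates that are all distinct modulo $\Delta_j$. Use a rule that commutes with translations along $\Gamma$.

Now translate the auxiliary sites together by $\Delta_j(a_1,a_2)$, for integers $0\le a_1,a_2<r/(16\Delta_j)$. This preserves classes and parities. Each route thus carries

$$N_j=(r/16\Delta_j)^2\ge8^j$$

*candidates* with disjoint auxiliary sites. These sites lie within $r/4$ of the route, and ladder edges are shorter than $r$.

**Selection by energy.** The *entry* $(k,u)$ is the set of $2d$ interactions that label $k$ would realize at the sublattice site $u$, with the lattice neighbors of $u$ as in $b$. Distinct entries involve distinct variables. The level of an entry is the smaller of the classes of $k$ and $u$.

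A level-$j$ ladder has $2n+1$ labels and $2n+2$ sites. All its entries have level $j$, except $(k,x)$ and $(k,y)$. Its level-$j$ entries thus comprise $\nu=2d[(2n+1)(2n+2)-2]$ variables. Put

$$q_j=\max(2^{-j/\nu},\epsilon_0).$$

Each variable $e$ of finite level $j>j_0$ is *accepted* independently, with a probability $a_e(V_e)$ chosen as follows.

- If $q_j>\epsilon_0$, we call the level *low*. Accept a variable unrealized in $b$ if it is in the lowest fraction $q_j$ of $g$. Accept a realized one if it is in the highest fraction $q_j$ of $p_{eq}$. Atoms are split at random.
- If $q_j=\epsilon_0$, take $a_e=\min(1,\rho)$ for an unrealized variable and $a_e=\min(1,1/\rho)$ for a realized one.
- A variable involving a dummy label is fictitious. Accept it with probability $q_j$.

In every case the overall acceptance probability is $q_j$. An entry is *open* if all its variables are accepted, and a level-$j$ ladder is open if all its level-$j$ entries are. The states of the entries are independent of each other and of $b$.

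The selection has a controlled energy cost. On a low level, let $v_j^+=\inf\{v:G(v)\ge q_j\}$ and $v_j^-=\inf\{v:H(v)\le q_j\}$, and put $\gamma_j=(v_j^+-U)_++(U-v_j^-)_+$. On other levels put $\gamma_j=0$. Then

$$a_e/\rho\le e^{\beta\gamma_j}\ \ (e\text{ unrealized in }b),\qquad a_e\rho\le e^{\beta\gamma_j}\ \ (e\text{ realized in }b). \tag{10}$$

On a low level, both $G$ and $H$ are at most $q_j$ on $(v_j^-,U)$ and on $(U,v_j^+)$. So $\gamma_j$ is at most the length of the set $\{v\in[-1,1]:\epsilon(v)\le2^{1-j/\nu}\}$. Summing over $j$ gives $\sum_j\gamma_j\le C(1+A)$. There are at most $\nu\log_2(1/\epsilon_0)$ low levels, so Eq. (9) yields

$$\prod_{j\ \rm low}\big(e^{\beta\gamma_j}/q_j\big)^{\nu}\le e^{C\beta(1+A)}. \tag{11}$$

**The tour.** At small scales, open ladders may be absent and such places must be avoided. Let $J_L$ be the largest level with $r_{J_L}\le\sqrt L$. Appendix A selects certain vacant sites of $\Gamma$, called *stations*, with two properties.

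**(S1)** A jump of $k_0$ between stations, of level at most $J_L$, can be carried out so that every ladder used, at each level $j$, is drawn uniformly from a set of at least $N_jq_j^\nu/8$ open candidates.

**(S2)** There is a constant $c_1>0$ such that, for $\ell\ge\phi_-^{-1/(1-2\eta)}$, a stretch of $\ell$ sites of $\Gamma$ lacks a station of a given parity with probability at most $Ce^{-c\ell^{c_1}}$.

Keep the first station in each run of stations of equal parity. The kept stations alternate in parity. By (S2), with probability $1-o(1)$ as $L\to\infty$, they exist and all gaps between them are at most $r_{J_L}$. In that case, insert $k_0$ at one of them and let it jump from each to the next until it returns. A jump of length $\ell$ is given the smallest level $J>j_0$ with $r_J\ge\ell$, so that $K^J\le C\ell$.

The tour is closed in configuration space, so $f$ cancels and the increments $h$ add up to $L$.

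Let $\Psi(s)$ be the largest value of $|\sum h|$ over all the fixed sequences for level-$j_0$ jumps that start from $s$, anywhere on the lattice. Each has at most $C$ hops and changes the energy by at most $C$. Each transition of the chain occurs in at most $C$ such sequences. Equation (5) therefore gives

$$\langle\Psi^2\rangle\le e^{C\beta}D/\tilde w. \tag{12}$$

A level-$j_0$ jump inside a jump of length $\ell$ is identified by an *address* $\sigma$, which lists the current move of (II) at each level. There are at most $(200n)^J\le(1000K)^J$ addresses.

Choose a site $y$ uniformly on the torus, and let $\Gamma$ be the line through it. On the event that the tour exists and jumps a distance $\ell$ from $y$, record $(s,V)$ at the start of the level-$j_0$ jump with address $\sigma$. Let $X_{\ell\sigma}$ be the density of this sub-probability distribution with respect to Eq. (3). Since $\Gamma$ has $L/3$ sites, the Cauchy-Schwarz inequality gives

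$$3-o(1)\le\sum_{\ell,\sigma}\langle X_{\ell\sigma}\Psi\rangle\le\langle\Psi^2\rangle^{1/2}\sum_{\ell,\sigma}\langle X_{\ell\sigma}^2\rangle^{1/2}. \tag{13}$$

We call the voids *dilute* if

$$\phi_v\le e^{-(8d+16)\beta}. \tag{14}$$

Appendix B shows that, for $\eta\le1/7$,

$$\sum_{\ell,\sigma}\langle X_{\ell\sigma}^2\rangle^{1/2}\le\phi_v^{-1/2-7\eta}\,e^{C\beta(1+A)+C\theta^2}, \tag{15}$$

and that the term $C\theta^2$ can be omitted for dilute voids. Combining Eqs. (12), (13) and (15), and renaming $14\eta$ as $\eta$, we get for every $\phi_v\le1/2$

$$D\ge\tilde w\,\phi_v^{1+\eta}\,e^{-C\beta(1+A)-C\theta^2}, \tag{16}$$

again without the term $C\theta^2$ for dilute voids.

## V. Caging in the presence of many voids

The upper bound must allow for any cooperation among voids. Assume Eq. (14), and fix a pair $v_1\le v_2$ allowed in Eq. (8). Put $\delta=v_2-v_1$ and $\epsilon_1=G(v_2)+H(v_1)$. We will show that

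$$D\le\tilde w\,e^{C\beta-c\beta\delta\ln(1/\epsilon_1)}. \tag{17}$$

We may assume that $\epsilon_1$ is below a small constant, since otherwise Eq. (6) suffices. In particular $\delta\le2$.

Let $R=\lfloor\epsilon_1^{-1/(6d)}\rfloor$, $Q_x=Q(x,R)$ and $Q_x^+=Q(x,3R)$. Equation (9) gives $R^d\le e^{\beta/3}$. By Eqs. (4) and (14), $Q_x$ contains $m$ or more voids with probability at most $e^{-2\beta m}$. Let $n_0$ be the largest integer with $3^{n_0}+2\le\sqrt R/4$, so that $n_0\ge c\ln(1/\epsilon_1)$.

On each edge of $Q_x$, consider the interactions between all pairs of particles currently in $Q_x^+$.

- The edge is *flawed* if its realized interaction exceeds $v_1$ or an unrealized one is at most $v_2$.
- It is *inverted* if its realized interaction exceeds $v_2$ and an unrealized one is at most $v_1$.

Given $s$, different edges are independent. For independent events whose probabilities sum to $\lambda\le1$, at least $m$ occur with probability at most $\lambda^m$.

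The expected number of flawed edges is at most $CR^{3d}\epsilon_1\le1/e$. Let $\mathcal I_x$ be the event that $Q_x$ initially has at least $\sqrt R$ flawed edges or at least $\sqrt R$ voids. Then

$$P(\mathcal I_x)\le2e^{-\sqrt R}. \tag{18}$$

We have $H(v_2)\le e^{-\beta(v_2-U)}$ and $G(v_1)\le e^{\beta(v_1-U)}$, and also $H(v_2)G(v_1)\le\epsilon_1^2$. Together these give $H(v_2)G(v_1)\le\epsilon_1e^{-\beta\delta/2}$. The expected number of inverted edges is thus at most $e^{-\beta\delta/2}$. Let $\mathcal B_x$ be the set of states in which $Q_x$ has at least $n_0/2$ inverted edges or at least $n_0/4$ voids. Then

$$P(\mathcal B_x)\le2e^{-\beta\delta n_0/4}. \tag{19}$$

Put $\vartheta=w_+t\ge1$. Only hops touching $Q_x^+$ can leave $\mathcal B_x$, and in equilibrium the fluxes into and out of it are equal. So $\mathcal B_x$ is visited by time $t$ with probability at most $CR^d\vartheta P(\mathcal B_x)$.

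Let $\tau_x$ be the first time at which some particle has visited both $x$ and the surface of $Q_x$. We claim that if $\tau_x$ is finite, at least one of the following holds:

1. $\mathcal I_x$ occurs.
2. $\mathcal B_x$ is visited by time $\tau_x$.
3. $\tau_{x'}<\tau_x$ for some $x'$ on the surface of $Q(x,2R)$.

Suppose 1 and 3 fail. Up to time $\tau_x$, no particle then travels between $Q_x$ and the outside of $Q_x^+$. Initial voids and flawed edges touch fewer than $3\sqrt R$ of the concentric surfaces of $Q_x$, so some shell of at least $\sqrt R/4$ consecutive surfaces is free of both.

A particle crosses this shell by time $\tau_x$, so a site on its middle surface becomes a defect relative to the initial state. By (I), the interior of the shell holds more than $n_0$ defects at some moment. Assign to each defect $u$ the edge $(u,u+e_1)$. If there are fewer than $n_0/4$ voids, at least $n_0/2$ of these edges join two particles.

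On each such edge, the current interaction was initially unrealized and so exceeds $v_2$. The initial interaction is now unrealized and is at most $v_1$. These edges are inverted, which proves the claim.

We iterate alternative 3. Continuing for $m$ steps requires $m$ hops, in a prescribed time order, in a chain of neighboring cubes. Hops are dominated by Poisson clocks of rate $w_+$ on the edges, so this has probability at most $(CR^{2d}\vartheta)^m/m!$. This is below $e^{-\vartheta}$ for $m=\lceil C'R^{2d}\vartheta\rceil$ with $C'$ large. If the iteration stops earlier, alternative 1 or 2 holds at a site within $2Rm$ of $x$. Equations (18) and (19) now give

$$P(\tau_x\le t)\le e^{-\vartheta}+R^C\vartheta^{d+1}e^{-\Lambda},\qquad \Lambda=\min(\sqrt R,\ \beta\delta n_0/4). \tag{20}$$

Since $\epsilon_1\le T^{24d}$, we have $\sqrt R\ge c\beta\epsilon_1^{-1/(24d)}$. Hence $\Lambda\ge c\beta\delta\ln(1/\epsilon_1)$.

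By symmetry, the tagged particle moves a distance $R$ by time $t$ with probability at most $(L^d/N)P(\tau_x\le t)$. Its number of hops is dominated by a Poisson variable of mean $2d\vartheta$. The Cauchy-Schwarz inequality gives

$$\langle x_t^2\rangle\le R^2+C\vartheta^2P(\tau_x\le t)^{1/2}. \tag{21}$$

Choose $\vartheta=e^{\Lambda/(d+5)}$. The right side is then at most $R^C\le e^{C\beta}$, and $D\le\langle x_t^2\rangle/2t$ yields Eq. (17).

Finally, take the supremum over $v_1,v_2$ and a weighted geometric mean of Eqs. (6) and (17). With Eq. (16), we have proved that for every $\eta\in(0,1)$, every $g$ on $[-1,1]$, every $T\le1$ and dilute voids,

$$\boxed{\ \phi_v^{1+\eta}\exp\Big[-\frac{C(1+A(T))}{T}\Big]\le\frac{D}{\tilde w}\le\phi_v^{1-\eta}\exp\Big[\frac{C-cB(T)}{T}\Big]\ } \tag{22}$$

where $c$ and $C$ depend only on $d$ and $\eta$. This is our main result.

## VI. Dilute and glassy limits

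At any fixed $T>0$, Eq. (22) gives

$$\lim_{\phi_v\to0}\frac{\ln D}{\ln\phi_v}=1. \tag{23}$$

The asymptotic exponent $\alpha$ thus undergoes no sequence of transitions. Measured values above 1 [6, 9] describe an intermediate range of densities.

Next take thermally activated voids, $\phi_v=e^{-E_v/T}$ with fixed $E_v\ge8d+16$. Define the excess activation energy $E_D=T\ln(\tilde w/D)$. Equation (6) gives $E_D\ge12$, so Eq. (22) becomes

$$c(1+B)\le E_D\le C(1+A), \tag{24}$$

with constants that now also depend on $E_v$. Below, $\asymp$ means equality up to constant factors.

The two sides of Eq. (24) are close for every $g$. For $u\ge24d\ln\beta+2$, Eq. (8) shows that the set $\{v:\epsilon(v)<e^{-u}\}$ has diameter at most $2B/u$. By Eq. (9), this set is empty for $u\ge2\beta$. Integrating its length over $u$ gives

$$B\le A\le C(1+B)\ln(2\beta).$$

Thus $E_D$ is always determined to within a factor of order $\ln(2/T)$. Also $A\le4\beta$, so $\ln(\tilde w/D)$ never grows faster than $T^{-2}$. In the following three cases the bounds match up to constants.

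**Uniform interactions.** For $g$ uniform on an interval of unit length, $A\le-\int_0^1\ln v\,dv=1$. Hence

$$\ln(\tilde w/D)\asymp1/T. \tag{25}$$

The original DPLM is therefore asymptotically Arrhenius, in contrast with Eq. (1). The same holds whenever $\ln G$ is integrable at the lower edge of the support.

For $g$ uniform on $[-1/2,1/2]$, voids at fixed density condense at low $T$ [6]. Shifting $g$ to $[0,1]$ removes their attraction and leaves the tree prediction unchanged. Then $\theta\le2+\ln\beta$, and Eq. (16) gives $D\ge\tilde w\phi_v^{1+\eta}e^{-C/T}$ for every $\phi_v\le1/2$. So the $T^{-3}$ law also fails at fixed density.

**Thin low-energy tails.** Let $G(v)=\exp(1-v^{-a})$ on $(0,1]$, with $a>1$. Constants may now depend on $a$. Put $v_T=T^{1/(a+1)}$ and $u_T=\beta v_T=v_T^{-a}$, and take $T$ small.

We have $e^{-2u_T}\le e^{-\beta U}\le1$, which gives $H(3v_T)\le e^{-u_T}$. The pair $v_1=3v_T$, $v_2=4v_T$ then yields $B\ge cv_Tu_T$.

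For $v\le v_T$, we have $H(v)\ge e^{-2u_T}[G(2v_T)-G(v_T)]\ge e^{-3u_T}$. Hence $A\le3v_Tu_T+\int_{v_T}^1v^{-a}dv\le Cv_Tu_T$. It follows that

$$\ln(\tilde w/D)\asymp T^{-2a/(a+1)}. \tag{26}$$

Every super-Arrhenius exponent strictly between 1 and 2 is obtained in this way.

**Bicomponent interactions.** Measure energies from the lower edge. Let $g$ be uniform on $[0,1]$ with small weight $G_0$, and put the remaining weight at $V=1$. This distribution was simulated in Ref. [10], in a variant with site-independent interactions. The entropy difference between its components is approximately $\Delta S=\ln(1/G_0)$.

For $\beta\le\Delta S$, we have $p_{eq}(V=1)\ge1/4$ and so $A\le\ln4$. At all temperatures, $A\le1+\Delta S$. For $\beta\ge2\Delta S$, we have $G(3/4)\le G_0$ and

$$H(1/4)\le2e^{-\beta/4}+2\beta e^{\Delta S-\beta}\le CG_0^{1/2}.$$

The pair $(1/4,3/4)$ is allowed in Eq. (8) if also $\beta\le G_0^{-1/(100d)}$, and it gives $B\ge c\Delta S$. Uniformly in small $G_0$, we obtain

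$$E_D\asymp\begin{cases}1,&1\le\beta\le\Delta S,\\ \Delta S,&2\Delta S\le\beta\le G_0^{-1/(100d)}.\end{cases} \tag{27}$$

Halving the temperature thus raises the activation energy by an amount of order $\Delta S$. For the model of Eq. (2), this proves a form of the link between fragility and entropy drop observed in Ref. [10].

## VII. Conclusion

We have bounded the diffusion coefficient of the DPLM directly from its microscopic dynamics. A void that crosses a distance $r$ of undisturbed material must at some moment have displaced of order $\ln r$ particles, and a hierarchy of jumps attains this number. The energy of those particles can be lowered by choosing where to park them. The low-energy tail of $g$ then decides whether the barrier saturates or diverges on cooling.

The results have three limitations. The constants are large, and Eq. (14) lies far below the simulated densities, so tree theory remains the quantitative description of existing data. The bounds fix the order of the activation energy but not its prefactor, and for general $g$ a logarithmic gap remains. Finally, averages are taken in the ensemble of Eq. (3), and we have not proved its equivalence to drawing $V$ from $g$ first.

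## Appendix A: Avoidance of blocked regions

Let $\mathcal F_j$ denote the states of all entries whose label has class at most $j$. We define the following notions by induction on $j$, for labels and sites of class greater than $j$. No site is $j$-bad for $j\le j_0$.

- A site $x$ is *$j$-clear* for $k$ if, for every $i\le j$, no site within $8r_i$ of $x$ is $i$-bad for $k$.
- It is *$j$-safe* for $k$ if it is $(j-1)$-clear and not $j$-bad for $k$.
- A level-$j$ candidate is *usable* if it is open and each of its sites is $(j-1)$-safe for each of its labels.
- A site $x$ is *$j$-blocked* for $k$ if some level-$j$ jump $(k;x,y)$, with both ends $(j-1)$-clear for $k$, has fewer than $N_jq_j^\nu/8$ usable candidates.
- It is *$j$-bad* for $k$ if it is $j$-blocked for $k$, or if $P(x\text{ is }j\text{-blocked for }k\mid\mathcal F_j)>r_j^{-3}$.

Being $j$-blocked depends on $k$ only through its entries at sites of class at most $j$. These are independent of $\mathcal F_j$ and have the same law for every $k$. The conditional probability in the last definition is therefore the same for all $k$.

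By induction, $j$-badness of $x$ depends only on entries at sites within $2r_j$ of $x$. Likewise, $j$-clearness depends only on entries within $10r_j$.

A level-$j$ jump with $j$-safe ends has at least $N_jq_j^\nu/8$ usable candidates. Every sub-jump on a usable candidate has $(j-1)$-safe ends. Define a station as a vacant site of $\Gamma$ that is $J_L$-clear for $k_0$. Property (S1) then follows by recursion.

Let $p_j$ be the largest probability that a site is $j$-bad for a label. We prove by induction that

$$p_j\le\exp[-(3/2)^j]. \tag{A1}$$

Fix a jump $(k;x,y)$ of level $j>j_0$, and write $r=r_{j-1}$. Bad, clear and safe refer to $k$ unless stated otherwise. We exclude three events.

*(a) Many large obstacles.* This is the event that, for some $i$ with $j/2<i<j$, there are $2^{j-i}$ sites within $2r_j$ of $x$ that are $i$-bad and pairwise more than $4r_i$ apart. Such sites are bad independently. For large $j_0$, the probability is at most

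$$\sum_{j/2<i<j}(25r_j^2p_i)^{2^{j-i}}\le j\exp[-1.2\,(3/2)^j],$$

because $2^{j-i}(3/2)^i\ge\frac43(3/2)^j$.

*(b) Many small obstacles.* This is the event that, for some route and some auxiliary position on the ladder, more than $N_j/(8n)$ of the $N_j$ candidate sites are not $\lfloor j/2\rfloor$-clear. The spacing $\Delta_j$ makes these failures independent. Each has probability at most $\sum_{j_0<i<j}(17r_i)^2p_i\le1/(16n)$. The Chernoff bound gives a total probability of at most $4ne^{-N_j/(48n)}$.

Suppose neither event occurs, and that $x$ and $y$ are $(j-1)$-clear. All $(j-1)$-bad sites within $2r_j$ of $x$ are then within $4r$ of each other.

If both routes had such a site within $r/4$, there would be points $z,z'$ on opposite semicircles with $|z-z'|\le4.5r$. But

$$|z-z'|\ge\operatorname{dist}(z,\text{line }xy)\ge\min(|z-x|,|z-y|)/\sqrt2.$$

A bad site would then lie within $7r$ of $x$ or $y$, contradicting clearness. So one route has no $(j-1)$-bad candidate site.

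Consider that route. For $j/2<i\le j-2$, the sites within $8r_i$ of the $i$-bad sites in question are covered by $2^{j-i}$ discs of radius $12r_i$. For each ladder position, these discs contain a fraction of the candidates that is at most

$$\sum_{i\le j-2}2^{j-i}(400\,r_i/r)^2\le10^6K^{-2}.$$

There are $2n=8K+2$ positions, so at most a quarter of the candidates are affected when $K$ is large. Small obstacles affect at most another quarter. Hence at least $N_j/2$ candidates have all their sites $(j-1)$-safe for $k$.

*(c) Too few usable candidates among these.* Condition on $\mathcal F_{j-1}$ and on the entries of $k$ at sites of class less than $j$. This determines everything considered so far. The entries of the class-$j$ labels are still unexposed, as are the level-$j$ entries of $k$.

A site that is not $i$-bad for $k$ is $i$-bad for a given class-$j$ label with conditional probability at most $r_i^{-3}$. Each of the above candidates therefore fails the remaining safety conditions with probability at most

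$$2n(2n+2)\sum_{i>j_0}(17r_i)^2r_i^{-3}\le1/2.$$

Independently, it is open with probability $q_j^\nu\ge2^{-j}$. Different candidates involve disjoint unexposed entries. By the Chernoff bound, fewer than $N_jq_j^\nu/8$ are usable with probability at most $e^{-N_jq_j^\nu/32}$.

We sum over at most $9r_j^2$ choices of $y$ and apply Markov's inequality to the conditional probability. This gives

$$p_j\le9r_j^2(1+r_j^3)\Big[je^{-1.2(3/2)^j}+4ne^{-8^j/(48n)}+e^{-4^j/32}\Big],$$

which implies Eq. (A1) for large $j_0$.

To prove (S2), choose $j$ with $r_j\le\ell^\eta<r_{j+1}$. Take at least $c\ell^{1-\eta}$ sites of the given parity in the stretch, spaced by $22r_j$. They are $j$-clear independently of each other and of $b$, each with probability at least $1/2$. By Eq. (4), the probability that none is both $j$-clear and vacant is at most

$$\exp(-c\phi_-\ell^{1-\eta})\le\exp(-c\ell^\eta).$$

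The probability that clearness fails at a higher level for any of them is at most $\ell\sum_{i>j}(17r_i)^2p_i$. By Eq. (A1), this is at most $Ce^{-c\ell^{c_1}}$ with $c_1=\eta\ln(3/2)/\ln K$. This proves (S2).

## Appendix B: Statistical weight of the intermediate states

Fix $\ell$ and $\sigma$. At the recorded moment, one ladder is in use at each level $j_0<j\le J$. Let $\omega$ list which of the $2N_j$ candidates is used at each level. We call this nested family of ladders a *chain*. It has at most $CJ$ sites.

The address determines which ladder position every label occupies. Given $s$ and $\omega$, the position of $k_0$ therefore fixes the starting site $y$, and undoing a known permutation fixes $b$. It also fixes the site $z_\omega$ of the active void, which must be vacant in $s$. We now bound the three factors that enter $X_{\ell\sigma}$.

First, by (S1), the probability of using $\omega$ is at most $\prod_j8/(N_jq_j^\nu)$ times the indicator that all its ladders are open. Given $b$ and $V$, this indicator has mean $\prod_ea_e$. The product is over the variables of the level-$j$ entries of the level-$j$ ladders.

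Second, let $\Xi_N=\sum_se^{-\beta UN_b(s)}$. Inserting $k_0$ into each void of a background shows that $\Xi_N\le2\phi_vL^de^{2d\theta}\Xi_{N-1}$. Also $|N_b(s)-N_b(b)|\le2d+m_\omega$, where $m_\omega$ counts voids adjacent to chain sites. The ratio of the probability of $(b,y)$ to that of $s$ is thus at most $\phi_ve^{C\beta+\theta m_\omega}$.

Third, the laws of $V$ given $b$ and given $s$ differ only through variables realized in one configuration but not the other. These belong to the chain, apart from at most $2d$ bonds of $k_0$ at an end of the whole jump, which cost at most $e^{C\beta}$. Let $\chi_b$ and $\chi_s$ indicate that $e$ is realized in $b$ and in $s$, and put

$$F_e=a_e\,\rho^{\chi_b-\chi_s}/q_j,$$

with $F_e=1$ for fictitious variables. Under Eq. (3) and given $s$, the $F_e$ of one chain are independent with mean one. By Eq. (10), $F_e\le e^{\beta\gamma_j}/q_j$.

Writing $\mathbb E_\omega$ for the uniform average over $\omega$, we obtain

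$$X_{\ell\sigma}\le16^J\phi_ve^{C\beta}\ \mathbb E_\omega\Big[\mathbf 1(z_\omega\text{ vacant})\,e^{\theta m_\omega}\prod_{e\in\omega}F_e\Big]. \tag{B1}$$

**Overlap of two chains.** Squaring Eq. (B1) introduces a second chain $\omega'$. Let $S$ consist of the sites of $\omega$ and their lattice neighbors, so that $|S|\le CJ$. Let $I$ be the number of sites of $\omega'$ in $S$.

A variable of $\omega'$ shared with $\omega$ belongs to an entry whose site lies in $S$ and whose label currently sits in $S$. Every level-$j$ entry has a site or a label of class $j$, and each of these occurs in at most $2n+2$ level-$j$ entries of the chain. So at most $CI$ variables are shared.

For each shared variable, bound the factor from $\omega'$ by its supremum. The remaining factors average to one over $V$. By Eq. (11), the average of the two products is at most

$$e^{C\beta(1+A)}\epsilon_0^{-CI}. \tag{B2}$$

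We next average over $\omega'$. Relative to its starting site, the level-$j$ sites of $\omega'$ depend only on the choices at levels $j$ and above. The chain is then translated to put $k_0$ at its given position.

If $I>0$, specify a site of the highest level that lands in $S$, together with its landing point. The ends of the whole jump are counted in level $J$. There are at most $(CJ)^2$ such specifications. For each of them, the translation is a function of the choices at that level and above.

Each lower level $j$ then meets $S$ with conditional probability at most $|S|/N_j$, because candidates on one route are disjoint. One level contributes a factor of at most $Y=\epsilon_0^{-C}$ to $\epsilon_0^{-CI}$. Since $N_j\ge8^j$,

$$\mathbb E_{\omega'}\epsilon_0^{-CI}\le1+(CJ)^2Y\prod_j\Big(1+\frac{Y|S|}{N_j}\Big)\le e^{C(1+\ln^2J+\ln^2\epsilon_0)}\le4^Je^{C\beta(1+A)}, \tag{B3}$$

where the last step uses Eq. (9).

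**Average over voids.** The overlap $I$ does not depend on where the voids are. Given the position of $k_0$, repeated use of Eq. (4) bounds the mean of $\mathbf 1(z_\omega\text{ vacant})e^{\theta(m_\omega+m_{\omega'})}$ by $\phi_+e^{2\theta}W$, where

$$W=(1+\phi_+e^{2\theta})^{CJ}.$$

Together with Eqs. (B1)–(B3), this gives

$$\langle X_{\ell\sigma}^2\rangle^{1/2}\le32^J\phi_v^{3/2}W^{1/2}e^{C\beta(1+A)}. \tag{B4}$$

**Sum over jumps.** Let $\ell_0=\max(\phi_-^{-1/(1-2\eta)},\beta^{2/c_1})+1$. For $\ell\le\ell_0$, we have $J\le C[\theta+\ln\beta+\ln(1/\phi_v)]$.

If $\phi_v\le e^{-(4d+8)\theta}$, as is the case for dilute voids, then $\phi_+e^{2\theta}\le\phi_v^{1/2}$ and $W\le e^{C\beta}$. Otherwise $J\le C(\theta+\ln\beta)$ and $W\le e^{C(\beta+\theta^2)}$.

The number of addresses times $32^J$ is at most $(32000K)^J\le C\ell^{1+\eta}$. For $\eta\le1/7$, we also have $\ell_0^{2+\eta}\le\phi_v^{-2-7\eta}e^{C\beta}$. Summing Eq. (B4) over $\sigma$ and $\ell\le\ell_0$ therefore gives the right side of Eq. (15).

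For $\ell>\ell_0$, we use $F_e\le e^{4\beta}$ and $m_\omega\le CJ$ in Eq. (B1) to get $X_{\ell\sigma}\le e^{C\beta\ln\ell}$. Property (S2) gives $\langle X_{\ell\sigma}\rangle\le Ce^{-c\ell^{c_1}}$. Since $\beta\le\ell^{c_1/2}$,

$$\langle X_{\ell\sigma}^2\rangle\le C\exp\big(-c\ell^{c_1}+C\ell^{c_1/2}\ln\ell\big).$$

These terms contribute at most a constant to the sum. This completes the proof of Eq. (15).
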